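\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\TeV}{\mathrm{TeV}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\fbi}{\mathrm{fb}^{-1}}
\newcommand{\abi}{\mathrm{ab}^{-1}}
\newcommand{\met}{E_T^{\rm miss}}
\newcommand{\BR}{\mathrm{BR}}

\title{Dimuon probes of heavy Higgs cascade decays\\ through vectorlike leptons at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain stronger constraints and prospects for the cascade $\Phi\to\mu e_4\to\mu^+\mu^-V$ of a heavy neutral Higgs boson $\Phi$ through a vectorlike lepton $e_4$, where $V=Z,h$. Recasts of fully leptonic searches give cross section limits of $1$--$10$ fb at run2 and $0.2$--$1$ fb at the HL-LHC, and do not use the $h$ mode. We instead rely on the hard muon pair, whose spectrum and acceptance can be treated analytically. Published CMS dimuon counts give observed limits of $0.4$--$1.2$ fb on the sum of the $Z$ and $h$ modes for $m_\Phi=2.5$--$3$ TeV, for any chirality of the couplings. We then propose a search with one additional large-radius jet and bound its leading background in closed form. Under stated detector and background assumptions, the expected limit for $m_\Phi=2m_{e_4}=3$ TeV is $0.18$ fb at run2 and $0.03$ fb at the HL-LHC. For a doublet-like $e_4$ both are an order of magnitude beyond the leptonic channels. An extrapolation of the production rate indicates that the benchmark HL-LHC reach at $\tan\beta=50$ moves from $2.8$ to about $3.5$ TeV.
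\end{abstract}

\section{Introduction}

If a second Higgs doublet and vectorlike leptons both exist, the heavy neutral Higgs bosons $\Phi=H,A$ can decay to a muon and a new charged lepton $e_4$~\cite{DLS15,DLS16}. This gives access to leptons that are too heavy to be pair produced at an observable rate. Pair production currently excludes doublet (singlet) vectorlike muons below $1270$ $(400)$ GeV~\cite{ATLASVLL}.

The strongest constraints that we know of on the cascade at TeV masses are those of Dermisek, Kawamura, Lunghi, McGinnis and Shin~\cite{source}. From $2\ell+\met$ and $3/4\ell$ searches they found cross section limits of $\mathcal O(1\text{--}10)$ fb for $m_\Phi=1$--$3$ TeV, and projected $\mathcal O(0.2\text{--}1)$ fb for the HL-LHC. These channels require a leptonic or invisible decay of a gauge boson, and $e_4\to\mu h$ is not used. The final state $\mu\mu b\bar b$ was proposed in Ref.~\cite{DLS16}. A rescaling of that analysis to the HL-LHC gave a reach of $3.3$ TeV in the $Z$ mode and $1.7$ TeV in the $h$ mode~\cite{snowmass}.

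In this paper, we improve on these results for $m_\Phi\gtrsim2$ TeV by keeping most decays of both the $Z$ and the $h$. We first show that the inclusive high-mass dimuon spectrum~\cite{CMSDY} already gives sub-femtobarn limits. We then add a large-radius jet and use both resonance masses.

Several ingredients are known. Dilepton edges and their spin dependence come from studies of supersymmetric cascades~\cite{edge,barr}. CMS used the $\mu\mu$ plus large-radius jet final state to search for a non-resonantly produced composite neutrino~\cite{CMSJ}, and such jets were applied to pair produced exotic leptons in Ref.~\cite{fat}. What is new here is the acceptance bound for the Higgs cascade, the closed-form background in a two-resonance selection, and the resulting limits. No event generator or detector simulation is used. Each number follows from the formulae below, from published results, or from an assumption that we state.

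Section~\ref{sec:strategy} describes the two strategies, Sec.~\ref{sec:results} gives the limits and compares them with earlier work, and Sec.~\ref{sec:concl} concludes. The acceptance and the background are derived in Appendices~\ref{app:acc} and~\ref{app:bkg}.

\section{Search strategies}
\label{sec:strategy}

We write $M=m_\Phi$, $m=m_{e_4}$, $r=m^2/M^2$ and $\rho=m_V^2/m^2$. The quantity to be constrained is
\begin{equation}
\Sigma=\Sigma_Z+\Sigma_h,\qquad
\Sigma_V=\sum_{\Phi=H,A}\sigma(pp\to\Phi)\,\BR(\Phi\to\mu e_4\to\mu^+\mu^-V).
\end{equation}
As in Ref.~\cite{source}, we take $m_H=m_A$, use the narrow width approximation, and keep $\sqrt s=13$ TeV in the projections. Production is treated at leading order, so $\Phi$ has no transverse momentum. Our only other assumption on production is that the rapidity distribution of $\Phi$ does not increase with $|y_\Phi|$, as is the case for gluon fusion and $b$-annihilation at these masses.

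\subsection{Dimuon mass distribution}

Let $\mu_1$ be the muon from the $\Phi$ decay and $\mu_2$ the muon from the $e_4$ decay. In the $e_4$ rest frame their energies are $(M^2-m^2)/2m$ and $m(1-\rho)/2$. If $\theta$ is the angle between them in that frame, then
\begin{equation}
m_{\mu\mu}^2=x\,m_{\rm edge}^2,\qquad x=\frac{1-\cos\theta}{2},\qquad m_{\rm edge}^2=(M^2-m^2)(1-\rho).
\end{equation}
Since $e_4$ has spin $1/2$, the distribution is linear in $\cos\theta$. Positivity then gives
\begin{equation}
\frac{dP}{dx}=1+a(1-2x),\qquad |a|\le1 .
\label{eq:spec}
\end{equation}

The reference model is the type-II two Higgs doublet model of Ref.~\cite{source} with a doublet-like or singlet-like $e_4$. There, one chiral Yukawa coupling controls both vertices. For $V=h$, and with $p$ the $e_4$ momentum, the squared amplitude is proportional to
\begin{equation}
2(p\cdot k_1)(p\cdot k_2)-m^2\,k_1\cdot k_2\ \propto\ 1+\cos\theta ,
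\end{equation}
where $k_i$ is the momentum of $\mu_i$. Hence $a=1$. A longitudinal $Z$ has the same distribution. Transverse $Z$ bosons have the opposite slope and relative weight $2\rho$, so that $a=(1-2\rho)/(1+2\rho)$ for $V=Z$.

\subsection{Inclusive dimuon channel}

The CMS search~\cite{CMSDY} uses $140~\fbi$. It selects two isolated muons with $p_T>53$ GeV and $|\eta|<2.4$, with no veto on jets or $\met$. The quoted pair efficiency inside the acceptance is $93\%$, with little mass dependence. The background is normalized at the $Z$ peak, so a broad signal would not be absorbed into it. Table~\ref{tab:data} gives the cumulative counts.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|cc}\hline
$t$ [TeV] & Observed & Background & Drell--Yan part & $s_{95}^{\rm exp}$ & $s_{95}^{\rm obs}$\\ \hline
1.3 & 225 & $239.3\pm16.4$ & 207.7 & 45 & 36\\
1.8 & 42 & $44.3\pm3.4$ & 38.7 & 16 & 14.1\\ \hline
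\end{tabular}
\caption{Events with $m_{\mu\mu}>t$ from Table 4 of Ref.~\cite{CMSDY}, and our limits on the number of signal events. Uncertainties of different bins are added linearly.}
\label{tab:data}
\end{table}

We use the likelihood of Ref.~\cite{source} with a single bin: a Poisson count $n$ and a Gaussian background $b\pm\sigma_b$. For $s$ signal events, the test statistic~\cite{cowan} is
\begin{equation}
q=2\left[\nu-n-n\ln\frac{\nu}{n}\right]+\frac{(\nu-s-b)^2}{\sigma_b^2},\qquad
\nu^2+(\sigma_b^2-s-b)\,\nu-n\sigma_b^2=0,
\end{equation}
with $\nu>0$. Let $q_A$ be its value at $n=b$, and let $F$ be the normal cumulative distribution. The limit is set by $[1-F(\sqrt q)]/F(\sqrt{q_A}-\sqrt q)=0.05$. At the observed limits in Table~\ref{tab:data}, $(\sqrt q,\sqrt{q_A})=(2.23,1.58)$ and $(2.08,1.77)$.

Expected limits follow from $q_A=1.96^2$. The inequality $2[u-\ln(1+u)]\ge u^2/(1+2u/3)$ for $u\ge0$ gives $q_A\ge s^2/(b+\sigma_b^2+2s/3)$, and therefore
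\begin{equation}
s_{95}^{\rm exp}\le1.28+\sqrt{1.64+3.84\,(b+\sigma_b^2)} .
\label{eq:s95}
\end{equation}

To apply the CMS efficiency, we count only signal events in which both muons are separated from $V$ by $\Delta R>0.8$, and assume that these muons are as well isolated as in Drell--Yan events. We also discard the $V$ decays that contain a prompt muon. These make up less than $8\%$ for both $Z$ and $h$~\cite{PDG}. Appendix~\ref{app:acc} then gives, for every $|a|\le1$,
\begin{align}
\epsilon_{\mu\mu}&\ge0.93\times0.92\times\left[1-2\bar p(M)-0.012\right]T,\label{eq:effincl}\\
T&=(1-x_0)^2-\delta\left(1-\frac{x_0}{2}\right)^2-(0.179\,r)^2,\qquad x_0=\frac{t^2}{m_{\rm edge}^2},\label{eq:T}\\
\bar p(M)&=\frac{\ln\left(1+e^{-4.8}\,s/M^2\right)}{\ln(s/M^2)} .\label{eq:pbar}
\end{align}
In the last line $s$ is the squared collider energy, and $\bar p=0.080,\,0.061,\,0.049$ for $M=2,\,2.5,\,3$ TeV. The term with $\delta\simeq0.06$ accounts for QED radiation from the muons. We evaluate $m_{\rm edge}$ with $m_V=m_h$, which underestimates $T$ for the $Z$ mode.

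\subsection{Dimuon plus large-radius jet channel}

For $M\ge2$ TeV, a hadronically decaying $V$ typically forms one jet $J$ of radius $0.8$. Define
\begin{equation}
\hat s=m_{\mu\mu J}^2,\qquad z=\frac{m_{\mu\mu}^2}{\hat s},\qquad y_i=\frac{m_{\mu_iJ}^2}{\hat s},
\end{equation}
and let $c$ be the cosine of the angle between $J$ and the beam in the $\mu\mu J$ rest frame. Neglecting $\rho$, the signal has $\hat s=M^2$, $y_2=r$ and $z=(1-r)x$, and it is flat in $c$. For a hypothesis $(M,m)$ with $1/3\le m/M\le2/3$, we add to the CMS muon selection the cuts
\begin{equation}
\sqrt{\hat s}>0.9M,\qquad |c|<0.9,\qquad 0.1<\frac{z}{1-r}<0.7,\qquad
\left|\frac{y_i}{r}-1\right|<0.2\ \text{ for some } i .
\label{eq:cuts}
\end{equation}
No $b$-tag or jet substructure requirement is imposed.

\paragraph{Signal.}
By Eq.~\eqref{eq:spec}, the cut on $z$ keeps a fraction $0.6+0.12a$, which is at least $0.71$ in the reference model. The hadronic branching fraction is at least $0.69$ for both $Z$ and $h$~\cite{PDG}. The geometric acceptance is at least $0.70$, and the cuts guarantee $\Delta R(\mu,J)>0.8$ (Appendix~\ref{app:acc}).

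It remains to allow for migration out of the mass cuts. Let $x_j=2E_j/\sqrt{\hat s}$ be the energy fractions of the three objects, and let $\delta_j$ be their relative momentum errors. Then
\begin{equation}
\delta\ln\hat s=\sum_jx_j\delta_j,\qquad
\delta\ln y_2=-x_1\delta_1+(1-x_2)\delta_2+(1-x_J)\delta_J .
\end{equation}
We have $\sum_j x_j^2\le2$ and $(1-x_2)+(1-x_J)=x_1\le8/9$. For independent Gaussian errors of $10\%$, the resolutions on $\sqrt{\hat s}$ and $y_2$ are therefore at most $7.1\%$ and $12.6\%$. At least $80\%$ of the events then pass both cuts. We assume $70\%$, to leave room for radiation, neutrinos and incompletely merged jets. The efficiency is
\begin{equation}
\epsilon_J=0.71\times0.69\times0.70\times0.93\times0.70\simeq0.22 .
\label{eq:effJ}
\end{equation}

\paragraph{Background.}
The main background is Drell--Yan production with a hard jet~\cite{CMSJ}. At fixed $\hat s$, its $q\bar q$ part involves the same parton luminosity as inclusive Drell--Yan production at mass $\sqrt{\hat s}$. It can therefore be normalized to Table~\ref{tab:data}. The $qg$ part needs one further ratio,
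\begin{equation}
\kappa=\frac{\sum_q\hat\sigma_0^q\,(\mathcal L_{qg}+\mathcal L_{\bar qg})}{\sum_q\hat\sigma_0^q\,\mathcal L_{q\bar q}},
\end{equation}
where $\hat\sigma_0^q$ is the Born cross section and $\mathcal L_{ij}$ are parton luminosities at $\hat s$.

Appendix~\ref{app:bkg} shows that, at tree level and for $m_{\mu\mu}\gg m_Z$, the rate passing Eq.~\eqref{eq:cuts} is at most $R$ times the Drell--Yan rate above $0.9M$. For $\alpha_s=0.1$,
\begin{equation}
R=\begin{cases}
0.052+0.0063\,\kappa, & m=M/3,\\
0.082+0.0113\,\kappa, & m=M/2,\\
0.100+0.0179\,\kappa, & m=2M/3.
\end{cases}
\label{eq:Rnum}
\end{equation}
The ratio $\kappa$ is set by $g/\bar q$ at momentum fractions of $0.1$--$0.3$, which is of order ten. We take $\kappa=15$ as an input, giving $R=0.147,\ 0.252,\ 0.368$.

The Drell--Yan tail falls as $t^{-5.16}$ between the two rows of Table~\ref{tab:data}. It steepens at larger $t$, so continuing this power law overestimates it. For an integrated luminosity $L$ we thus use
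\begin{equation}
b=\xi\,R\times38.7\left(\frac{2~\TeV}{M}\right)^{5.16}\frac{L}{140~\fbi},\qquad \xi=3 .
\label{eq:b}
\end{equation}
The factor $\xi$ is an assumption that covers three effects.
\begin{itemize}
\item CMS finds that the highest $m_{\ell\ell J}$ bins consist of about $60\%$ Drell--Yan, $34\%$ $t\bar t$ and $6\%$ other processes~\cite{CMSJ}. This gives a factor $1.67$. Our cuts imply $y_{1,2}>0.07$, so they also reject events in which $J$ and one of the muons come from the same top quark. We take no credit for this.
\item We allow $1.25$ for the acceptance and radiative losses contained in the inclusive count.
\item We allow $1.4$ for higher orders, resolution and $m_Z^2/m_{\mu\mu}^2$ terms.
\end{itemize}
We set $\sigma_b=0.2\,b$ at $140~\fbi$ and $\sigma_b=0.05\,b$ at $3~\abi$. This is close to the statistical scaling of errors used in Ref.~\cite{source}. In an experiment, $b$ would be measured in the sidebands of $y_i$.

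We also show the effect of a loose boson tag on $J$, with an assumed efficiency of $0.6$ and mistag rate of $0.1$. Treating all of the $6\%$ component as real bosons, the tag multiplies $b$ by $0.94\times0.1+0.06\times0.6=0.13$.

\section{Current constraints and future prospects}
\label{sec:results}

\subsection{Model independent limits on cross sections}

Table~\ref{tab:obs} gives the observed limits $\Sigma<s_{95}^{\rm obs}/(140~\fbi\times\epsilon_{\mu\mu})$. At each point the threshold $t$ is chosen by the expected limit. These bounds hold for any chirality of the couplings and any ratio $\Sigma_h/\Sigma_Z$. They do not depend on $\kappa$, $\xi$ or any jet efficiency.

\begin{table}[ht]
\centering
\begin{tabular}{cc|cccc|c}\hline
$M$ [TeV] & $m$ [TeV] & $m_{\rm edge}$ [TeV] & $t$ [TeV] & $T$ & $\epsilon_{\mu\mu}$ & $\Sigma_{95}$ [fb]\\ \hline
2.0 & 1.0 & 1.72 & 1.3 & 0.150 & 0.106 & 2.4\\
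2.5 & 1.0 & 2.27 & 1.3 & 0.410 & 0.304 & 0.85\\
2.5 & 1.5 & 1.99 & 1.3 & 0.289 & 0.214 & 1.2\\
3.0 & 1.0 & 2.81 & 1.8 & 0.308 & 0.235 & 0.43\\
3.0 & 1.5 & 2.59 & 1.8 & 0.230 & 0.175 & 0.58\\
3.0 & 2.0 & 2.23 & 1.3 & 0.389 & 0.296 & 0.87\\ \hline
\end{tabular}
\caption{Observed $95\%$ CL upper limits on $\Sigma_Z+\Sigma_h$ from the inclusive dimuon channel.}
\label{tab:obs}
\end{table}

At $M=3$ TeV, the limit on the sum lies below the whole range quoted in Ref.~\cite{source} for $\Sigma_Z$ alone. We know of no earlier limit on $\Sigma_h$ at these masses. At $M=2$ TeV the edge falls where the background is large, and we claim no gain on $\Sigma_Z$. The same formulae can be applied to the $283~\fbi$ of run3 data~\cite{CMSrun3}, which we have not used.

Table~\ref{tab:proj} gives the expected limits $s_{95}^{\rm exp}/(L\epsilon_J)$ of the $\mu\mu J$ search, from Eqs.~\eqref{eq:s95}, \eqref{eq:effJ} and~\eqref{eq:b}. For the opposite spin correlation, $a=-1$, they should be multiplied by $1.5$.

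\begin{table}[ht]
\centering
\begin{tabular}{cc|cc|cc|cc|cc}\hline
 & & \multicolumn{2}{c|}{$m=M/3$} & \multicolumn{2}{c|}{$m=M/2$} & \multicolumn{2}{c|}{$m=2M/3$} & \multicolumn{2}{c}{$m=M/2$, tagged}\\
$L$ & $M$ [TeV] & $b$ & $\Sigma_{95}$ & $b$ & $\Sigma_{95}$ & $b$ & $\Sigma_{95}$ & $b$ & $\Sigma_{95}$\\ \hline
$140~\fbi$ & 2.0 & 17 & 0.39 & 29 & 0.55 & 43 & 0.73 & 3.8 & 0.30\\
 & 2.5 & 5.4 & 0.21 & 9.3 & 0.27 & 14 & 0.33 & 1.2 & 0.21\\
 & 3.0 & 2.1 & 0.15 & 3.6 & 0.18 & 5.3 & 0.21 & 0.5 & 0.17\\ \hline
$3~\abi$ & 2.0 & 366 & 0.081 & 627 & 0.12 & 916 & 0.17 & 82 & 0.052\\
 & 2.5 & 116 & 0.038 & 198 & 0.053 & 290 & 0.068 & 26 & 0.029\\
 & 3.0 & 45 & 0.023 & 77 & 0.031 & 113 & 0.038 & 10 & 0.019\\
 & 3.5 & 20 & 0.016 & 35 & 0.020 & 51 & 0.025 & 4.5 & 0.014\\
 & 4.0 & 10 & 0.012 & 18 & 0.015 & 26 & 0.018 & 2.3 & 0.011\\ \hline
\end{tabular}
\caption{Background events and expected $95\%$ CL limits on $\Sigma_Z+\Sigma_h$ (in fb) in the $\mu\mu J$ channel.}
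\label{tab:proj}
\end{table}

The projections are not very sensitive to the background assumptions. Consider $M=2m=3$ TeV at the HL-LHC. Tripling $b$, which also covers $\kappa=45$, changes the limit from $0.031$ to $0.059$ fb. Keeping $\sigma_b=0.2\,b$ instead gives $0.055$ fb. All limits scale inversely with the signal efficiency.

\subsection{Model dependent constraints}

In the reference model, the branching fractions of a heavy $e_4$ to $W\nu$, $Z\mu$ and $h\mu$ are in the ratio $0:1:1$ for a doublet and $2:1:1$ for a singlet~\cite{source}. Table~\ref{tab:comp} uses these ratios to compare limits on $\sigma\times\BR(\Phi\to\mu e_4)$. We give the earlier analyses the most favorable reading.

For Ref.~\cite{source} we take the lower ends of the quoted ranges, $1$ fb and $0.2$ fb, and apply them to both the $Z$ and $W$ modes. For the $Z\to b\bar b$ channel of Ref.~\cite{snowmass}, which gave the highest mass reach, we neglect the background altogether. That analysis assumes $50\%$ acceptance and $50\%$ detector efficiency. With three signal events, its limit on $\Sigma_Z$ cannot be below $3/(3000\times0.151\times0.25)=0.026$ fb.

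\begin{table}[ht]
\centering
\begin{tabular}{ll|cc}\hline
Data & Channel & Doublet & Singlet\\ \hline
run2 & leptonic, observed~\cite{source} & $\gtrsim2$ & $\gtrsim1.3$\\
 & inclusive $\mu\mu$, observed & $0.58$ & $1.2$\\
 & $\mu\mu J$, expected & $0.18$ & $0.35$\\ \hline
HL-LHC & leptonic~\cite{source} & $\gtrsim0.4$ & $\gtrsim0.27$\\
 & $\mu\mu Z(b\bar b)$~\cite{snowmass}, without background & $\ge0.053$ & $\ge0.11$\\
 & $\mu\mu J$ & $0.031$ & $0.061$\\
 & $\mu\mu J$, tagged & $0.019$ & $0.039$\\ \hline
\end{tabular}
\caption{Limits on $\sigma\times\BR(\Phi\to\mu e_4)$ in fb for $M=3$ TeV and $m=1.5$ TeV.}
\label{tab:comp}
\end{table}

For a doublet, existing data improve the limit by a factor of about three or more. The $\mu\mu J$ search improves on the leptonic channels by more than ten, and by about four for a singlet. For $M\ge3$ TeV it is also more sensitive than the $Z\to b\bar b$ selection could be with no background.

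Converting these numbers into masses requires production cross sections above $3$ TeV. We have not computed them, so the following is only an estimate. For a $50\%$ branching fraction to $\mu\mu Z$, Ref.~\cite{source} reaches $1.3$ $(2.1)$ TeV at run2 and $1.8$ $(2.8)$ TeV at the HL-LHC for $\tan\beta=10$ $(50)$. The $b$-annihilation rate grows by a factor of $25$ between these values of $\tan\beta$. The two pairs of masses therefore suggest that $\sigma$ falls by a factor $e$ every $0.25$--$0.31$ TeV.

We take the faster fall-off. We normalize $\sigma$ to $2$ fb at the run2 endpoint and to $0.4$ fb at the HL-LHC endpoints, which are the smallest values implied by the quoted limits. For the same benchmark, realized by a doublet with $m=M/2$, the untagged search then reaches
\begin{equation}
M\simeq\begin{cases}
2.6~\TeV\ \ (\text{previously } 2.1), & 140~\fbi,\ \tan\beta=50,\\
2.2~\TeV\ \ (\text{previously } 1.8), & 3~\abi,\ \tan\beta=10,\\
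3.5~\TeV\ \ (\text{previously } 2.8), & 3~\abi,\ \tan\beta=50.
\end{cases}
\end{equation}
Halving the rate lowers these masses by $0.2$--$0.3$ TeV.

\section{Conclusion}
\label{sec:concl}

At multi-TeV masses, the cascade $\Phi\to\mu e_4\to\mu\mu V$ is better probed through its hard muon pair than through leptonic decays of $V$. The CMS dimuon spectrum bounds the sum of the $Z$ and $h$ modes by $0.4$--$1.2$ fb for $M=2.5$--$3$ TeV, at the lepton masses of Table~\ref{tab:obs}. This is an observed limit, and it is independent of the chirality of the couplings.

A $\mu\mu J$ search would reach $0.15$--$0.7$ fb with run2 data, and $0.01$--$0.04$ fb at the HL-LHC for $M=3$--$4$ TeV. These are projections. They depend on the assumed reconstruction efficiency and on $\kappa$ and $\xi$, which a full simulation should check. We have not improved the limits for $M<2$ TeV or for the modes with a $W$ boson, where the leptonic channels of Ref.~\cite{source} remain the relevant ones.

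\appendix

\section{Signal acceptance}
\label{app:acc}

\paragraph{Pseudorapidity.}
Since $\Phi$ is a scalar, the direction of each decay product is uniform in the $\Phi$ rest frame at any fixed $x$. For rapidity $y_\Phi$, a muon has $|\eta|>\eta_0=2.4$ with probability
\begin{equation}
p(y_\Phi)=\frac{1}{1+e^{2(\eta_0-y_\Phi)}}+\frac{1}{1+e^{2(\eta_0+y_\Phi)}}
=1-\frac{\sinh2\eta_0}{\cosh2\eta_0+\cosh2y_\Phi}.
\end{equation}
This increases with $|y_\Phi|$, while the rapidity distribution does not. The mean of $p$ is therefore at most its uniform average over the allowed range $|y_\Phi|\le Y=\ln(\sqrt s/M)$:
\begin{equation}
\langle p\rangle\le\frac1Y\int_{-Y}^{Y}\frac{dy}{1+e^{2(\eta_0-y)}}\le\frac{\ln\left(1+e^{2(Y-\eta_0)}\right)}{2Y}=\bar p .
\end{equation}

\paragraph{Transverse momentum.}
In the $\Phi$ frame,
\begin{equation}
E_1=\frac{M^2-m^2}{2M},\qquad E_2=\frac{m_{\mu\mu}^2+m^2-m_V^2}{2M},\qquad E_V=\frac{M^2+m_V^2-m_{\mu\mu}^2}{2M}.
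\end{equation}
A muon of energy $E$ fails the $p_T$ cut with probability $1-\sqrt{1-(53~\GeV/E)^2}$. In Table~\ref{tab:obs} both energies exceed $500$ GeV, so the total loss is below $0.012$. Adding the losses gives the bracket in Eq.~\eqref{eq:effincl}. In the $\mu\mu J$ search the $p_T$ loss is below $0.04$, with the worst case at $M=3m=2$ TeV. The acceptance there is at least $0.9-2\bar p-0.04\ge0.70$.

\paragraph{Separation from $V$.}
The separation $\Delta R$ is at least the opening angle in the $\Phi$ frame, because $d\Omega$ has the metric $(d\eta^2+d\phi^2)/\cosh^2\eta$. Let $\psi_i$ be the angle between $\mu_i$ and $V$ in that frame.

The boost from the $e_4$ frame has rapidity $\ln(M/m)$ and points away from $\mu_1$. The aberration formula gives
\begin{equation}
\tan^2\frac{\psi_1}{2}\ge\frac{1-x}{r\,x},
\end{equation}
with equality for a massless $V$. Thus $\psi_1>0.8$ whenever $x<x_*\equiv1/(1+0.179\,r)$, where $0.179\simeq\tan^20.4$. This always holds for the cuts~\eqref{eq:cuts}.

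For $\mu_2$ we use $m^2-m_V^2=2E_2(E_V-p_V)+4E_2p_V\sin^2(\psi_2/2)$. We also have $E_V-p_V\le m_V^2/E_V$, $2E_2\le M$ and $4E_2p_V\le(E_2+E_V)^2=M^2(1+r)^2/4$. It follows that
\begin{equation}
\sin^2\frac{\psi_2}{2}\ge\frac{4r}{(1+r)^2}\left(1-\rho-\rho\frac{M}{E_V}\right).
\end{equation}
In general $M/E_V\le2/r$, and the cuts~\eqref{eq:cuts} give $M/E_V\le5.3$. The right-hand side then exceeds $0.25$ at every tabulated point, so $\psi_2>1$.

\paragraph{Mass threshold.}
From Eq.~\eqref{eq:spec},
\begin{equation}
P(u<x<x_*)=(x_*-u)\left[1+a(1-u-x_*)\right].
\end{equation}
For $u+x_*>1$, which holds throughout Table~\ref{tab:obs}, this is smallest at $a=1$. It is then at least $(1-u)^2-(0.179\,r)^2$.

Collinear QED radiation multiplies $m_{\mu\mu}^2$ by a factor $\zeta\le1$, so that $u=x_0/\zeta$. At leading logarithmic accuracy,
\begin{equation}
\delta=\langle1-\zeta\rangle=\frac{4\alpha}{3\pi}\ln\frac{m_{\rm edge}^2}{m_\mu^2}\simeq0.06 .
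\end{equation}
Let $g(\zeta)=(1-x_0/\zeta)^2$ for $\zeta\ge x_0$, and $g=0$ otherwise. For $\zeta\ge x_0$,
\begin{equation}
\frac{g(1)-g(\zeta)}{1-\zeta}=u\,(2-x_0-u)\le\left(1-\frac{x_0}{2}\right)^2 .
\end{equation}
For $\zeta<x_0$ the same ratio is at most $1-x_0$, which obeys the same bound. Averaging over $\zeta$ gives Eq.~\eqref{eq:T}.

We neglect the momentum resolution in this channel. Curvature errors multiply the threshold $u$ by a factor of mean one, and the tail $(1-u)^2$ is convex. To the extent that these errors are independent of $x$, they can only increase the tail.

\section{Drell--Yan plus jet background}
\label{app:bkg}

We work in the partonic rest frame with massless particles. Set
\begin{equation}
w=1-z=y_1+y_2,\qquad Q=y_1^2+y_2^2 .
\end{equation}
The energy fractions are $x_1=1-y_2$, $x_2=1-y_1$ and $x_J=w$. Let $\psi_i$ be the angle between muon $i$ and the jet, so that $1-\cos\psi_i=2y_i/(x_iw)$. Direct substitution gives
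\begin{equation}
x_1^2+x_2^2=Q+2z,\qquad
x_\perp^2\equiv x_i^2\sin^2\psi_i=\frac{4y_1y_2z}{w^2},\qquad
\sum_ix_i^2\cos\psi_i=-\frac{(1+z)Q}{w}.
\end{equation}

For $q(p_1)\bar q(p_2)\to\mu(k_1)\mu(k_2)g(k)$, the tree-level squared amplitude is~\cite{berends}
\begin{equation}
|\mathcal M|^2\propto\frac{\sum_{i,j}(p_i\cdot k_j)^2}{m_{\mu\mu}^2\,(p_1\cdot k)(p_2\cdot k)} .
\end{equation}
Each chirality combination contains two of the four terms, and $k_1\leftrightarrow k_2$ exchanges them with the other two. Our cuts are symmetric in the muons. The formula therefore also holds for $\gamma/Z$ exchange at $m_{\mu\mu}\gg m_Z$, with the couplings absorbed in $\hat\sigma_0$. The $qg$ channel follows by crossing.

Let $c_i$ be the cosine of the angle between muon $i$ and the incoming quark. Averaging over rotations about the jet axis gives
\begin{equation}
\langle c_i\rangle=c\cos\psi_i,\qquad \langle c_i^2\rangle=c^2+\tfrac12(1-3c^2)\sin^2\psi_i .
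\end{equation}
With $W=\sum_ix_i^2\langle1+c_i^2\rangle=(Q+2z)(1+c^2)+x_\perp^2(1-3c^2)$, we obtain
\begin{align}
\frac{1}{\hat\sigma_0(\hat s)}\frac{d\hat\sigma_{q\bar q}}{dy_1dy_2\,dc}&=\frac{\alpha_s}{\pi}\,\frac{W}{z\,w^2(1-c^2)},\label{eq:qq}\\
\frac{1}{\hat\sigma_0(\hat s)}\frac{d\hat\sigma_{qg}}{dy_1dy_2\,dc}&=\frac{3\alpha_s}{32\pi}\,\frac{W+4Q+2c\,(1+z)Q/w}{z\,w\,(1+c)} .\label{eq:qg}
\end{align}

The prefactors are fixed by collinear factorization. At $c=\pm1$ we have $W=2Q(1+z^2)/w^2$. At $c=-1$ the numerator of Eq.~\eqref{eq:qg} is $4Q(z^2+w^2)/w^2$. Since $\int_0^wdy_1\,Q=2w^3/3$, the two expressions reduce to
\begin{equation}
\frac{d\hat\sigma}{dz\,dc}\to\frac{\hat\sigma_0(\hat s)}{z}\,\frac{\alpha_s}{2\pi}\,\frac{P(z)}{1\mp c},\qquad
P=\frac43\,\frac{1+z^2}{1-z}\quad\text{and}\quad P=\frac{z^2+(1-z)^2}{2},
\end{equation}
which are the standard splitting functions. As a check, the ratio $3/32$ of the two prefactors also follows from crossing, with the color-average factor $3/8$.

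Now integrate over $|c|<c_0=0.9$, and write $\eta_c=\operatorname{artanh}c_0=1.472$. The required integrals are
\begin{align}
\int\frac{1+c^2}{1-c^2}\,dc&=4\eta_c-2c_0\equiv I=4.089, &
\int\frac{1-3c^2}{1-c^2}\,dc&=6c_0-4\eta_c<0,\nonumber\\
\int\frac{dc}{1+c}&=2\eta_c, &
\int\frac{c\,dc}{1+c}&=2c_0-2\eta_c<0 .
\end{align}
Because $W$ is even in $c$, its integral against $1/(1+c)$ equals that against $1/(1-c^2)$. Dropping the two negative terms gives an upper bound.

The window in $y_i$ has width $0.4\,r$. Counting it once for each muon can only overcount. Over this window, the mean of $Q$ is $w^2-2rw+\omega$ with $\omega=2r^2(1+1/75)$. The remaining integral runs from $z_1=0.1(1-r)$ to $z_2=0.7(1-r)$. With
\begin{equation}
\ell_1=\ln7,\qquad \ell_2=\ln\frac{1-z_1}{1-z_2},\qquad d=\frac{1}{1-z_2}-\frac{1}{1-z_1},
\end{equation}
the result is
\begin{align}
R&=0.8\,r\,\frac{\alpha_s}{\pi}\left\{I J_1+\frac{3\kappa}{32}\Big[(I+8\eta_c)J_2+2I\ell_2\Big]\right\},\\
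J_1&=\ell_1+(\omega-2r)(\ell_1+\ell_2)+(2+\omega)\,d,\\
J_2&=(1-2r)\,\ell_1-(z_2-z_1)+\omega\,(\ell_1+\ell_2).
\end{align}
For $m/M=1/3,\ 1/2,\ 2/3$, the values of $(J_1,J_2,\ell_2)$ are $(4.526,1.051,0.880)$, $(3.149,0.854,0.667)$ and $(2.169,0.836,0.435)$. These give Eq.~\eqref{eq:Rnum}. The bound depends on $\hat s$ only through $\alpha_s$ and $\kappa$, so it can be integrated over $\sqrt{\hat s}>0.9M$ against the inclusive Drell--Yan spectrum.

\end{document}
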